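\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\tG}{\widetilde{\mathrm{G}}}
\newcommand{\bG}{\overline{\mathrm{G}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eb}{e_\bullet}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mutation orbits of exceptional bases in surface-like pseudolattices}
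\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Perling and Kuznetsov on mutating an exceptional basis to rank one to surface-like pseudolattices of any signature, and prove its converse. In hyperbolic signature we classify exceptional bases up to mutation, for any defect and without passing to isometry classes. For the blowup of the plane in $k$ points there is one orbit if $k\le 9$, there are two if $k=10$, and infinitely many if $k\ge 11$.
\end{abstract}

\maketitle

\section{Introduction}

Building on work of Perling~\cite{Pe}, Kuznetsov proved in~\cite[Theorem~5.9]{K} that in a geometric surface-like pseudolattice of zero defect, mutations turn every exceptional basis into one with all ranks equal to~$1$. Krah~\cite[Theorem~1.2]{Kr1} added that any two bases of such a pseudolattice are related by mutations, sign changes and an \emph{isometry}, and that no isometry is needed if the pseudolattice has rank at most~$12$. He left open whether this bound is optimal. In this paper we find exactly when reduction to rank~$1$ is possible, and we determine the mutation orbits themselves.

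Both results use the \emph{multiplicity} $m(e)$ of an exceptional element, the greatest common divisor of its rank and its anticanonical degree. Let $\GG$ be any surface-like pseudolattice with an exceptional basis $e_1,\dots,e_n$. Let $K$ be its canonical class and $b^+$ the positive index of its Neron--Severi lattice. We prove the Noether formula
\[
K^2+\sum m(e_i)^2=6(b^++1).
\]
We deduce that the basis can be mutated to rank~$1$ \emph{if and only if} $K$ is characteristic and $K^2+n=6(b^++1)$; see Theorem~\ref{thm:rank-one}. Kuznetsov's theorem is the ``if'' part for $b^+=1$.

Our main result, Theorem~\ref{thm:main}, classifies all exceptional bases when $b^+=1$, with no condition on the defect or on the parity of~$K$. Every basis can be mutated to a \emph{standard} one (Proposition~\ref{prop:standard}). A standard basis looks like the usual collection on a blowup of $S=\PP^2$ or $S=\PP^1\times\PP^1$, except that $K=K_S+\sum m_jE_j$. We call $-K_S$ its polarization. Two standard bases are related by mutations and sign changes if and only if the following two conditions hold.
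\begin{itemize}
\item They define the same subgroup $\bigoplus\ZZ\,m(e_i)e_i$ of $\GG$.
\item The polarization of the second basis is nonnegative on all divisors that are effective by Riemann--Roch on the blowup of $S$ in $\sum m_j^2$ points attached to the first basis.
\end{itemize}
(Elements of multiplicity zero split off trivially and are ignored here.)

For the blowup of $\PP^2$ in $k\ge3$ points, it follows that the orbits are the cosets of the Weyl group in the group of isometries of the Picard lattice that fix~$K$ (Theorem~\ref{thm:count}). So there are exactly two orbits for $k=10$ and infinitely many for $k\ge11$, and Krah's bound is optimal. Among geometric pseudolattices, mutations and sign changes act transitively on exceptional bases precisely when the defect is zero and $n\le12$. This settles the numerical form of the Bondal--Polishchuk conjecture~\cite{BP} for these pseudolattices.

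The key step is a new invariant of mutations. A basis with all multiplicities equal to~$1$ defines a singular toric surface. We show that its nef cone meets the nef cone of every neighboring basis, and that by Riemann--Roch no such cone can enter certain slabs. The side of each slab on which the cone lies is therefore an invariant. A numerical Sarkisov program then shows that this invariant and the subgroup above determine the orbit.

We do not classify the orbits for $b^+>1$, a case that does not occur for the standard pseudolattice of a surface. All our results are numerical. In particular, they do not disprove the Bondal--Polishchuk conjecture for full exceptional collections.

Section~\ref{sec:loops} introduces multiplicities and the loop of a basis. Section~\ref{sec:rank-one} treats bases of rank one. Standard bases and the links between them are constructed in Section~\ref{sec:standard}, and the invariant in Section~\ref{sec:effective}. Section~\ref{sec:classification} contains the classification and its consequences.

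\medskip

Several ingredients come from earlier work. The loop is a version of the fan of~\cite{Pe,K}; see also~\cite{NVdB} for mutations of such fans. Blowups with multiplicity, and the classification up to isometry for $n=4$, are due to de Thanhoffer de Volcsey and Van den Bergh~\cite{dTVdB}. Under the dictionary with genus one Lefschetz fibrations of Harder and Thompson~\cite{HT}, Proposition~\ref{prop:reduction} corresponds to a normal form of Hayano~\cite[Theorem~3.11]{H}; see also~\cite{BK}. We give a short direct proof of it. The invariant of Section~\ref{sec:effective} is modeled on the chamber invariants of four-manifolds with $b^+=1$, as in~\cite{FM}. The descent in Section~\ref{sec:classification} follows the Noether--Fano method~\cite{C}. Non-transitivity was recently found in higher dimensions by Nordskova~\cite{N}, for full collections on a threefold, and by Eliseev~\cite{El}, for exceptional bases on $\PP^4$ and $\PP^6$.

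\section{Multiplicities and loops}\label{sec:loops}

\subsection{Conventions}

We recall what we need from~\cite[Sections~2 and~3]{K}. A surface-like pseudolattice is a free abelian group $\GG$ of finite rank $n$ with a nondegenerate bilinear form $\chi$ and a primitive element~$\bp$. One requires that $r(v):=\chi(\bp,v)=\chi(v,\bp)$ for all $v$, that $r(\bp)=0$, and that $\chi$ is symmetric on $\Ker r$. The Neron--Severi lattice is $\NS(\GG)=\Ker r/\ZZ\bp$ with the form $D\cdot D'=-\chi(D,D')$. We write $b^+$ for its positive index. A basis $\eb=(e_1,\dots,e_n)$ is exceptional if $\chi(e_i,e_i)=1$ and $\chi(e_i,e_j)=0$ for $i>j$.

From now on $\GG$ has an exceptional basis, \emph{basis} means exceptional basis, and isometries fix~$\bp$. Then $\GG$ and $\NS(\GG)$ are unimodular and $r$ is surjective. The canonical class $K\in\NS(\GG)$ is defined by
\[
\chi(v,w)-\chi(w,v)=-K\cdot(r(v)w-r(w)v).
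\]
It is characteristic if $D^2\equiv K\cdot D\pmod 2$ for all $D$. The pseudolattice is geometric if $K$ is characteristic and $b^+=1$. The Serre operator $\mathrm S$ preserves~$r$, acts trivially on $\NS(\GG)$, and satisfies $\mathrm Sv-v=r(v)K$ in $\NS(\GG)$.

A mutation replaces adjacent elements $(a,b)$ of a basis by $(b-\chi(a,b)a,\,a)$ or by $(b,\,a-\chi(a,b)b)$. Bases related by mutations and sign changes are called {\sf equivalent}. To {\sf move} an element past others means to apply mutations that change only this element. To {\sf slide} it means to apply the mutations that keep it and change the elements it passes. Moving $e_1$ to the end replaces it by $\mathrm S^{-1}e_1$; we call this {\sf rotation}. For an exceptional pair $(a,b)$, bilinearity gives
\begin{equation}\label{eq:xi}
(r(a)b-r(b)a)^2=\chi(a,b)r(a)r(b)-r(a)^2-r(b)^2 .
\end{equation}

Elements of rank zero in a basis are mutually orthogonal, and sliding them does not change ranks. Suppose a basis begins with elements $e_1,\dots,e_k$ of rank zero, with classes $E_j\in\NS(\GG)$. The span $\bG$ of the other elements is called the {\sf contraction}. By~\cite[Lemma~5.1]{K} it is surface-like with the same~$\bp$. Moreover $E_j^2=-1$, the lattice $\NS(\GG)$ is the orthogonal sum of $\NS(\bG)$ and the $\ZZ E_j$, and the canonical class $\overline K$ of $\bG$ is the projection of~$K$.

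\subsection{Multiplicities}

Fix $o\in\GG$ of rank one and put
\[
d(v)=-K\cdot(v-r(v)o),\qquad \nu(v)=(r(v),d(v))\in\ZZ^2 .
\]
Writing $\langle\, ,\rangle$ for the determinant on $\ZZ^2$, we have
\begin{equation}\label{eq:skew}
\chi(v,w)-\chi(w,v)=\langle\nu(v),\nu(w)\rangle .
\end{equation}
In particular, $\chi(a,b)=\langle\nu(a),\nu(b)\rangle$ for an exceptional pair.

\begin{definition}
The {\sf multiplicity} of $v\in\GG$ is $m(v)=\gcd(r(v),d(v))\ge0$. For a basis $\eb$ we put $m_i=m(e_i)$ and $M(\eb)=\bigoplus\ZZ\,m_ie_i\subset\GG$.
\end{definition}

Another choice of $o$ changes $d$ by an integer multiple of $r$, so it does not affect the multiplicity. Elements of rank one have multiplicity one. We always choose the sign of a basis element $e_j$ of rank zero so that $K\cdot E_j=-m_j$, that is, $\nu(e_j)=(0,m_j)$.

\begin{lemma}\label{lem:mult}
Equivalent bases have the same multiplicities, up to order, and the same subgroup $M(\eb)$. The class $K$ is characteristic if and only if all $m_i$ are odd.
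\end{lemma}

\begin{proof}
Put $T_u(z)=z-\langle u,z\rangle u$. For $u\in\ZZ^2$ this is an element of $\mathrm{SL}_2(\ZZ)$. The element $b-\chi(a,b)a$ has vector $T_{\nu(a)}\nu(b)$, hence multiplicity $m(b)$. It is congruent to $b$ modulo $\ZZ\,m(a)a$, because $m(a)$ divides $\chi(a,b)$. This proves the first claim.

By~\eqref{eq:skew} the function $Q(v)=\chi(v,v)+r(v)^2+r(v)d(v)+d(v)^2$ is additive modulo~$2$. We have $Q(e_i)\equiv m_i+1$, and $Q(D)\equiv D^2+K\cdot D$ on $\Ker r$. So $K$ is characteristic if and only if $Q\equiv0$ or $Q\equiv r$. The second option is impossible, since some $e_i$ has odd rank and hence odd multiplicity.
\end{proof}

\begin{remark}\label{rem:zero}
A basis element of multiplicity zero has rank zero and is orthogonal on both sides to all the other elements. Mutations only change its position. So two bases are equivalent if and only if they have the same elements of multiplicity zero, up to sign, and the remaining parts are equivalent. Deleting these elements changes neither $K^2$ nor~$b^+$.
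\end{remark}

\subsection{Splitting}

Assume that all $m_i$ are positive. Let $\tG$ be the free abelian group on elements $e_{i,s}$, $1\le s\le m_i^2$, ordered lexicographically. Put $\nu(e_{i,s})=\nu(e_i)/m_i$. Define $\chi$ on $\tG$ by requiring that this basis $\tilde e_\bullet$ is exceptional and that~\eqref{eq:skew} holds. We embed $\GG$ into $\tG_\QQ$ by
\begin{equation}\label{eq:split}
e_i=\frac1{m_i}\sum_s e_{i,s}
\end{equation}
and call $\tilde e_\bullet$ the {\sf splitting} of $\eb$.

\begin{lemma}\label{lem:split}
The pseudolattice $\tG$ is surface-like, with the same $\bp$, $K$ and $b^+$ as $\GG$, and all $e_{i,s}$ have multiplicity one. If $\eb'$ is equivalent to $\eb$, then $\tilde e_\bullet$ is equivalent to a basis of $\tG$ which is the splitting of $\eb'$, with the same embedding of~$\GG$.
\end{lemma}

\begin{proof}
The embedding preserves $\nu$ and $\chi$. The span $N$ of the differences $e_{i,s}-e_{i,t}$ is a complement to $\GG_\QQ$. It is killed by $\nu$, it is orthogonal to $\GG$ on both sides, and $\chi$ is symmetric and positive definite on it. Hence $\chi(\bp,-)=\chi(-,\bp)$ is the first coordinate of $\nu$ on all of~$\tG$. This coordinate is surjective and $\tG$ is unimodular, so $\bp$ is a primitive element of $\tG$. By~\eqref{eq:skew}, $\tG$ is surface-like. The space $\NS(\tG)_\QQ$ is the orthogonal sum of $\NS(\GG)_\QQ$ and the negative definite space $N$. The canonical class is unchanged, because it is determined by the restriction of $d$ to $\Ker r$. The vectors $\nu(e_{i,s})$ are primitive, so the multiplicities are one.

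The elements $e_{i,s}$ with a fixed $i$ are mutually orthogonal. Moving $e_{i+1,s}$ to the left past all of them replaces it by $e_{i+1,s}-\chi(e_i,e_{i+1})e_i/m_{i+1}$. Doing this for all $s$ gives the splitting of the basis with the pair $(e_i,e_{i+1})$ mutated. The inverse mutation and sign changes lift in the same way.
\end{proof}

\subsection{Loop associated with a basis}

For a basis $\eb$ write $r_i=r(e_i)$ and $T_i=T_{\nu(e_i)}$, and put
\[
\ell_0=(0,1),\qquad \ell_i=T_1\cdots T_i\,\ell_0,\qquad w_i=T_1\cdots T_{i-1}\,\nu(e_i).
\]
The vectors $\ell_i$ are primitive, and $w_i$ is $m_i$ times a primitive vector. Let $e_i^\vee$ be obtained by moving $e_i$ to the first place. Then $\nu(e_i^\vee)=w_i$ and $\chi(e_i,e_j^\vee)=\delta_{ij}$.

\begin{lemma}\label{lem:loop}
We have $\ell_n=\ell_0$ and
\begin{equation}\label{eq:edge}
\ell_{i-1}-\ell_i=r_iw_i,\qquad \langle w_i,\ell_i\rangle=r_i,\qquad \langle\ell_{i-1},\ell_i\rangle=r_i^2 .
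\end{equation}
For any $i$ and $k$, the element $e_i$ can be moved to a place where its rank is $\langle w_i,\ell_k\rangle$. Rotation shifts the sequence $\ell_\bullet$ cyclically and applies $T_1^{-1}$ to it.
\end{lemma}

\begin{proof}
Formulas~\eqref{eq:edge} follow from $r(v)=\langle\nu(v),\ell_0\rangle$. Since $\chi(e_i,\bp)=r_i$, we have $\bp=\sum r_ie_i^\vee$. Applying $\nu$ gives $\sum r_iw_i=0$, that is, $\ell_n=\ell_0$.

If $k\ge i$, move $e_i$ past $e_{i+1},\dots,e_k$. If $k<i$, move it past $e_{i-1},\dots,e_{k+1}$. In both cases its new vector is $(T_1\cdots T_k)^{-1}w_i$, so its new rank is $\langle w_i,\ell_k\rangle$. The last claim follows from $T_2\cdots T_{i+1}\ell_0=T_1^{-1}\ell_{i+1}$.
\end{proof}

By a {\sf loop} we mean a cyclic sequence $\ell_1,\dots,\ell_n=\ell_0$ in $\RR^2$ with all $\Delta_i=\langle\ell_{i-1},\ell_i\rangle$ positive. It has $n\ge3$ and winds $h\ge1$ times around the origin. Put $c_i=\langle\ell_{i-1},\ell_{i+1}\rangle$, so that
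\begin{equation}\label{eq:three}
\Delta_{i+1}\ell_{i-1}+\Delta_i\ell_{i+1}=c_i\ell_i .
\end{equation}
Let $V(\ell)$ be the real vector space with generators $\lambda_1,\dots,\lambda_n$ and relations $\sum\ell_i\otimes\lambda_i=0$. By~\eqref{eq:three} it has a unique symmetric form such that $\lambda_{i-1}\cdot\lambda_i=1/\Delta_i$ and distinct non-adjacent generators are orthogonal. For this form $\lambda_i^2=-c_i/(\Delta_i\Delta_{i+1})$.

\begin{lemma}\label{lem:gale}
If all $r_i$ are nonzero, there is an isometry $V(\ell)\cong\NS(\GG)_\RR$ under which
\[
\lambda_i=\frac{e_{i+1}}{r_{i+1}}-\frac{e_i}{r_i}\quad(1\le i<n),\qquad \lambda_1+\dots+\lambda_n=-K .
\]
\end{lemma}

\begin{proof}
These formulas define the toric system of $\eb$. It spans $\NS(\GG)_\RR$, and by~\cite[Proposition~4.9]{K} it has the required products $\lambda_i\cdot\lambda_j$ for $i\ne j$. Both spaces have dimension $n-2$, so it remains to check the relations. Summation by parts and~\eqref{eq:edge} give
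\[
\sum_{i=1}^n\ell_i\otimes\lambda_i=\sum_{i<n}(\ell_i-\ell_0)\otimes\lambda_i-\ell_0\otimes K=\sum_{i=1}^n w_i\otimes e_i-\ell_0\otimes K .
\]
The components of $\sum w_i\otimes e_i$ are $\sum r(e_i^\vee)e_i=\bp$ and $\kappa=\sum d(e_i^\vee)e_i$. We have $\chi(\kappa,-)=d$, so $\kappa$ has rank zero and class $K$. Hence the right side vanishes.
\end{proof}

The second part of the next lemma is a form of the ``twelve theorem'' of~\cite{PRV}.

\begin{lemma}\label{lem:twelve}
The positive index of $V(\ell)$ is $2h-1$. If the loop is integral and all $\Delta_i=1$, then $(\sum\lambda_i)^2+n=12h$.
\end{lemma}

\begin{proof}
Insert a vector $\alpha\ell_{i-1}+\beta\ell_i$ with $\alpha,\beta>0$ into the loop, and let $\lambda$ be the new generator. Then $\lambda^2=-1/(\alpha\beta\Delta_i)<0$. The substitution $\lambda_{i-1}\mapsto\lambda_{i-1}+\alpha\lambda$, $\lambda_i\mapsto\lambda_i+\beta\lambda$ identifies the old space with $\lambda^\perp$. So the positive index does not change. If $\alpha=\beta=\Delta_i=1$, then $(\sum\lambda_i)^2$ drops by one.

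Two loops with the same $h$ have a common refinement on the $h$-fold cover of the punctured plane, up to rescaling the vectors, which does not affect $V(\ell)$. For integral loops with all $\Delta_i=1$, a common refinement can be reached by inserting sums of adjacent vectors, as for smooth toric surfaces~\cite[Chapter~2]{F}. So it suffices to consider the loop $(1,0),(0,1),(-1,0),(0,-1)$ repeated $h$ times. Its Gram matrix is the adjacency matrix of a cycle of length $n=4h$. The eigenvalues are $2\cos(\pi j/2h)$ with $j\in\ZZ/4h$, and $2h-1$ of them are positive. Finally, $(\sum\lambda_i)^2=8h$.
\end{proof}

\section{Bases of rank one}\label{sec:rank-one}

We call a basis {\sf norm-minimal} if it minimizes $\sum|r_i|$ in its equivalence class.

\subsection{Reduction of ranks}

\begin{proposition}\label{prop:reduction}
A basis with all multiplicities equal to one is equivalent to a basis of elements of rank one.
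\end{proposition}

\begin{proof}
We may assume that the basis is norm-minimal and all $r_i\ge0$. Suppose that the largest rank $\rho=r_i$ is at least~$2$. Choose oriented coordinates on $\ZZ^2$ with $w_i=(1,0)$, and write $\ell_k=(x_k,y_k)$. By Lemma~\ref{lem:loop} and minimality, $|y_k|\ge\rho$ for all $k$. As $\ell_k$ is primitive, $x_k\ne0$. By~\eqref{eq:edge} we have $y_{i-1}=y_i=\rho$ and $x_{i-1}-x_i=\rho$. After a shear we may assume that $x_{i-1}>0>x_i$.

Thus the product $x_ky_k$ changes from positive to negative at step~$i$. Since the sequence is cyclic, there is a step $j$ with $x_{j-1}y_{j-1}<0<x_jy_j$. If $y_{j-1}$ and $y_j$ had the same sign, then $r_j^2=x_{j-1}y_j-x_jy_{j-1}$ would be negative. So their signs are opposite, and
\[
r_j^2=|x_{j-1}||y_j|+|x_j||y_{j-1}|\ge\rho\,(|x_{j-1}|+|x_j|),
\]
where $x_{j-1}$ and $x_j$ have the same sign. Recall that $\ell_{j-1}-\ell_j=r_jw_j$ with $w_j$ primitive. If $x_{j-1}\ne x_j$, then $|x_{j-1}|+|x_j|>r_j$, and so $r_j>\rho$. If $x_{j-1}=x_j$, then $r_j=|y_{j-1}-y_j|\ge2\rho$. Both cases contradict the choice of $\rho$.

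So all ranks are $0$ or $1$, and not all are $0$. An element of rank zero has vector $(0,\pm1)$. Moving it past an adjacent element of rank one gives an element of rank $\pm1$. Repeating this removes all elements of rank zero.
\end{proof}

\subsection{Defect}

We define the {\sf defect} of $\GG$ by
\[
\delta(\GG)=K^2+n-6(b^++1).
\]
For $b^+=1$ this agrees with~\cite[Definition~5.3]{K}.

\begin{theorem}[cf.~{\cite[Theorem~5.9]{K}}]\label{thm:rank-one}
Let $\GG$ be any surface-like pseudolattice with an exceptional basis $\eb$. Then $b^+$ is odd and $\delta(\GG)=\sum(1-m_i^2)$. The following conditions are equivalent:
\begin{enumerate}
\item $K$ is characteristic and $\delta(\GG)=0$;
\item every exceptional basis of $\GG$ is equivalent to a basis of elements of rank one;
\item $\GG$ has an exceptional basis of elements of rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula says that $K^2+\sum m_i^2=6(b^++1)$. By Remark~\ref{rem:zero} and Lemma~\ref{lem:split}, it suffices to prove it when all $m_i=1$. By Proposition~\ref{prop:reduction} we may then assume that all $r_i=1$. Now Lemmas~\ref{lem:gale} and~\ref{lem:twelve} give $b^+=2h-1$ and $K^2+n=12h$, as required.

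By the formula and Lemma~\ref{lem:mult}, condition (1) holds if and only if all multiplicities of the given basis are one. This applies to any basis. So (1) implies (2) by Proposition~\ref{prop:reduction}, and (3) implies (1). Clearly (2) implies (3).
\end{proof}

\section{Standard bases}\label{sec:standard}

In the rest of the paper we assume that $b^+=1$.

\subsection{Existence}

\begin{definition}
A basis $(e_1,\dots,e_k,a_0,\dots,a_t)$ is {\sf standard} if $r(e_j)=0$, $r(a_i)=1$, and the toric system of $a_0,\dots,a_t$ in the contraction is one of the following:
\begin{itemize}
\item $(H,H,H)$ with $H^2=1$ ({\sf plane type}, $S=\PP^2$);
\item $(f_1,f_2,f_1,f_2)$ with $f_1^2=f_2^2=0$ and $f_1\cdot f_2=1$ ({\sf quadric type}, $S=\PP^1\times\PP^1$).
\end{itemize}
Its {\sf polarization} is $A=3H$ or $A=2f_1+2f_2$, respectively.
\end{definition}

For a standard basis we have $\NS(\GG)=\NS(S)\oplus\bigoplus\ZZ E_j$ and $K=-A+\sum m_jE_j$.

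The next result is~\cite[Theorems~4.6 and~5.8]{K} without the parity assumption on~$K$. The convexity argument is that of Perling and Kuznetsov.

\begin{proposition}\label{prop:standard}
Every basis is equivalent to a standard basis.
\end{proposition}

\begin{proof}
Take a norm-minimal basis, slide the elements of rank zero to the front, and pass to the contraction. So we may assume that all $r_i>0$. The loop has $h=1$ by Lemma~\ref{lem:twelve}. By~\eqref{eq:xi} and Lemma~\ref{lem:gale},
\begin{equation}\label{eq:c}
c_i=r_i^2+r_{i+1}^2-\chi(e_i,e_{i+1})r_ir_{i+1}.
\end{equation}
So the two mutations of the pair $(e_i,e_{i+1})$ produce the ranks $(c_i-r_i^2)/r_{i+1}$ and $(c_i-r_{i+1}^2)/r_i$. Minimality gives
\begin{equation}\label{eq:min}
|c_i-r_i^2|\ge r_{i+1}^2,\qquad |c_i-r_{i+1}^2|\ge r_i^2 .
\end{equation}
Using rotation, we see that this holds for all $i\in\ZZ/n$.

If $c_i>0$, then $c_i\ge r_i^2+r_{i+1}^2$ by~\eqref{eq:min}. By~\eqref{eq:three}, $\ell_i$ then lies in the triangle with vertices $0,\ell_{i-1},\ell_{i+1}$, so it is not a vertex of the convex hull of the loop. The hull contains $0$ in its interior and has at least three vertices. Hence $c_i\le0$ for at least three indices. For each of them, the two angles of the loop adjacent to $\ell_i$ add up to at least~$\pi$. If $n\ge4$, two of these indices are non-adjacent. As the total angle is $2\pi$, either $n=3$, or $n=4$ and, after rotation, $c_1=c_3=0$.

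Let $n=3$. Then $c_i=-r_{i+2}^2$, so by~\eqref{eq:c} the number $\Sigma=r_1^2+r_2^2+r_3^2$ is divisible by each product of two distinct $r_i$. Since $r$ is surjective, the $r_i$ are pairwise coprime, and $\Sigma=\gamma r_1r_2r_3$ for an integer $\gamma$. Name the ranks so that $r_1\ge r_2\ge r_3$. By~\eqref{eq:min}, $r_1^2\le r_2^2+r_3^2$. So $r_1$ is the smaller root of $z^2-\gamma r_2r_3z+r_2^2+r_3^2$, and this polynomial is nonnegative at $z=r_2$. This gives
\[
2<\Sigma/(r_1r_2)=\gamma r_3\le2+r_3^2/r_2^2 .
\]
Hence $r_2=r_3$, so $r_2=r_3=1$ and then $r_1=1$. The products $\lambda_i\cdot\lambda_j$ with $i\ne j$ are all equal to~$1$, and the basis is of plane type.

Let $n=4$. By~\eqref{eq:min} and~\eqref{eq:c} we have $r_1=r_2$, $r_3=r_4$ and $\chi(e_1,e_2)=\chi(e_3,e_4)=2$. Hence
\[
\nu(e_2-e_1)=(0,2/r_1),\qquad \nu(e_4-e_3)=(0,2/r_3).
\]
The coprime numbers $r_1,r_3$ divide~$2$, so after rotation $r_1=1$. Replacing $(e_3,e_4)$ by $(e_4,2e_4-e_3)$ is a mutation up to sign. It preserves the ranks and adds $2/r_3$ to $\chi(e_2,e_3)$. By minimality we cannot reach $\chi(e_2,e_3)=r_3$ by this operation or its inverse, since then $e_3-r_3e_2$ would have rank zero. So $r_3=1$, and we can make $\chi(e_2,e_3)=2$. Then $\lambda_1^2=\lambda_2^2=0$ and $\lambda_1\cdot\lambda_2=1$. Taking products with $\lambda_1$ and $\lambda_2$ shows that $\lambda_3=\lambda_1$ and $\lambda_4=\lambda_2$. The basis is of quadric type.
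\end{proof}

\subsection{Links}

A basis $(e_1,\dots,e_k,a_0,a_1,a_2,a_3)$ is {\sf fibred} if $r(e_j)=0$, $r(a_0)=r(a_1)=1$ and $\chi(a_0,a_1)=2$. There is no condition on $a_2$ and $a_3$. Its {\sf fibre class} $f=a_1-a_0\in\NS(\GG)$ satisfies $f^2=0$, $K\cdot f=-2$ and $f\cdot E_j=0$. A basis of quadric type is fibred with $f=f_1$. Rotating it inside the contraction exchanges $f_1$ and $f_2$.

\begin{lemma}\label{lem:links}
\textup{(1)} A standard basis of plane type with $m_j\in\{1,2\}$ is equivalent to a fibred basis with fibre class $m_j(H-E_j)$.

\textup{(2)} A fibred basis is equivalent to a fibred basis with the same $f$ and the same $E_i$ for $i\ne j$, in which $E_j$ is replaced by $m_jf-E_j$.
\end{lemma}

\begin{proof}
The $e_j$ can be permuted, so let $j=k$, $e=e_k$ and $m=m_k$. For every later element $a$ of rank one, $\chi(e,a)=-m$.

(1) Slide $e$ past $a_0$, which becomes $a_0+me$. Move $e$ to the end, and if $m=2$ move $a_1$ to the end as well. The last four elements now begin with the pair $(a_0+me,\,a_m)$. Its difference is $m(H-E_k)$, and $\chi(a_0+me,a_m)=3m-m^2=2$.

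(2) Moving $e$ past $a_0$ gives $e+ma_0$, and $\chi(e+ma_0,a_1)=m$. So moving it further past $a_1$ gives $e+ma_0-ma_1$. Change the sign of this element and slide it back. This adds the same multiple of it to $a_0$ and to $a_1$, so $f$ is unchanged.
\end{proof}

\begin{corollary}\label{cor:isometry}
If $K$ is not divisible by $2$, every basis is equivalent to one of plane type. Up to equivalence and isometry, a basis of a pseudolattice with $b^+=1$ is determined by its multiplicities and by whether $K$ is divisible by~$2$.
\end{corollary}

\begin{proof}
For plane type $K$ is not divisible by $2$. For quadric type it is divisible unless some $m_j$ is odd. In the latter case apply Lemma~\ref{lem:links}(2) to $E_j$ with $f=f_1$. The Neron--Severi lattice of the new contraction, spanned by the last four elements, contains the class $f_2-m_jE_j$ of odd square. So a standard basis of this contraction is of plane type. Finally, the Gram matrix and the ranks of a standard basis are determined by its type and its multiplicities.
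\end{proof}

This contains the classifications up to isometry in~\cite{dTVdB} ($n=4$) and~\cite{Kr1} (geometric case with zero defect).

\begin{lemma}\label{lem:twist}
Two standard bases with positive multiplicities, the same polarization and the same subgroup $M$ are equivalent.
\end{lemma}

\begin{proof}
The type is determined by $A^2$. The only vectors of square $-1$ in $A^\perp$ are the $\pm E_j$. So after permuting the $e_j$, and rotating inside the contraction if necessary, the two bases have the same classes $E_j$ and the same toric system. Given these data, a standard basis is determined by $a_0$ modulo~$\bp$. Indeed, the multiple of $\bp$ in $a_i$ is fixed by $\chi(a_i,a_i)=1$, and that in $e_j$ by $\chi(a_0,e_j)=0$.

The following operations preserve these data and shift $a_0$ by a class in $\NS(\GG)$.
\begin{itemize}
\item For plane type, rotation inside the contraction shifts $a_0$ by $H$.
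\item For quadric type, two such rotations shift $a_0$ by $f_1+f_2$. Passing to $(a_1,\,2a_1-a_0,\,a_3,\,2a_3-a_2)$ shifts it by $f_1$.
\item Sliding $e_j$ to the end adds $m_je_j$ to each $a_i$. Moving it back past the $a_i$ applies the Serre operator of the span of $e_j$ and the $a_i$, and so preserves its class $E_j$. This shifts $a_0$ by $m_jE_j$.
\end{itemize}
Let $a_0'$ be the corresponding element of the second basis. Both $a_0$ and $a_0'$ lie in $M=\bG\oplus\bigoplus\ZZ\,m_je_j$. So the class of $a_0'-a_0$ is an integral combination of the above shifts. Apply the positive part of this combination to the first basis and the negative part to the second. The resulting bases coincide.
\end{proof}

\section{Effective classes}\label{sec:effective}

\subsection{Nef cone of a basis}

In this and the next subsection all multiplicities are one. For $x\in\NS(\GG)_\RR$ and $v\in\GG$ of nonzero rank, put $s_x(v)=x\cdot(v/r(v)-o)$.

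\begin{definition}
Let $v_1,\dots,v_t$ be the elements of nonzero rank in a basis $\eb$, in their given order. The cone $\Nef(\eb)$ consists of all $x\in\NS(\GG)_\RR$ that are orthogonal to the elements of rank zero in $\eb$ and satisfy
\[
s_x(v_1)\le s_x(v_2)\le\dots\le s_x(v_t)\le s_x(v_1)-K\cdot x .
\]
\end{definition}

Sign changes and sliding elements of rank zero do not change this cone. Slide all such elements to the front. The loop of the contraction $\bG$ has $h=1$, so it is the fan of a projective toric surface $Y$. Lemma~\ref{lem:gale} identifies $\NS(\bG)_\RR$ with $\NS(Y)_\RR$, the $\lambda_i$ with the boundary curves, and $\overline K$ with $K_Y$. Thus $\Nef(\eb)$ is the nef cone of~$Y$. In particular it is nonzero. Since the $\lambda_i$ span $\NS(Y)_\RR$ and add up to $-K_Y$, we have
\begin{equation}\label{eq:negative}
K\cdot x<0\qquad\text{for all nonzero }x\in\Nef(\eb).
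\end{equation}

\begin{lemma}\label{lem:meet}
If $\eb'$ is obtained from $\eb$ by one mutation, then $\Nef(\eb)\cap\Nef(\eb')\ne0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $(a,b)$ is replaced by $(b,a')$, where $a'=a-\chi(a,b)b$. If $r(b)=0$, the cone does not change. Let $r(b)\ne0$ and put
\[
\xi=r(a)b-r(b)a=r(a')b-r(b)a' .
\]
If $r(a)=0$, then $\chi(a,b)=\pm r(b)$ and $r(a')\ne0$. Every $x\in\Nef(\eb)$ is orthogonal to $\xi$, so $s_x(a')=s_x(b)$. Thus $\Nef(\eb)\subset\Nef(\eb')$. If $r(a')=0$, we get the opposite inclusion in the same way.

Now let all three ranks be nonzero. Since $a$ and $b$ are adjacent, $\xi$ is orthogonal to the elements of rank zero. Hence
\[
\lambda=\frac{\xi}{r(a)r(b)}\qquad\text{and}\qquad\lambda'=-\frac{\xi}{r(a')r(b)}
\]
are boundary curves of the toric surfaces $Y$ and $Y'$ of the two bases.

Suppose that $\xi^2<0$. Adding a positive multiple of $\lambda$ to an ample class of $Y$, we get a nonzero $x\in\Nef(\eb)$ with $x\cdot\xi=0$. Then $s_x(a)=s_x(b)=s_x(a')$, so $x\in\Nef(\eb')$.

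Suppose that $\xi^2\ge0$. Then $\lambda$ is nef on $Y$ and $\lambda'$ is nef on $Y'$. By~\eqref{eq:xi} we have $r(a)r(a')=-\xi^2-r(b)^2<0$. So $\lambda'$ is a positive multiple of $\lambda$, and $\lambda$ lies in both cones.
\end{proof}

\subsection{Riemann--Roch}

We use the following form of the Riemann--Roch theorem~\cite[Section~8]{R}. For a Weil divisor $D$ on a projective toric surface $Y$,
\begin{equation}\label{eq:rr}
\chi(\mathcal O_Y(D))=1+\tfrac12(D^2-K_Y\cdot D)+\sum_P c_P(D).
\end{equation}
The sum is over the singular points. At a point of type $\frac1N(1,q)$,
\[
c_P(D)=\frac1N\sum_{\varepsilon^N=1,\ \varepsilon\ne1}\frac{\varepsilon^j-1}{(1-\varepsilon)(1-\varepsilon^q)},
\]
where $j\in\ZZ/N$ is the class of $D$ in the local class group, identified with the character group of the $N$-th roots of unity.

\begin{lemma}\label{lem:dichotomy}
Let $D\in\NS(\GG)$ satisfy $D^2\ge K\cdot D$. Then either $D\cdot x\ge0$ for all $x\in\Nef(\eb)$, or $D\cdot x<0$ for all nonzero $x\in\Nef(\eb)$.
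\end{lemma}

\begin{proof}
Write $D=\overline D+\sum u_jE_j$ with $\overline D\in\NS(\bG)$. Then
\[
\overline D{}^2-\overline K\cdot\overline D=D^2-K\cdot D+\sum(u_j^2-u_j)\ge0 .
\]
So we may pass to the contraction and assume that all $r_i>0$. Lift $D$ to $\sum z_ie_i$ with $z_i\in\ZZ$ and $\sum z_ir_i=0$. Then $D=\sum t_i\lambda_i$, where $t_i=-\sum_{k\le i}z_kr_k$ and $t_n=t_0=0$. This represents $D$ by a Weil divisor on $Y$ with $t_{i-1}\equiv t_i\pmod{r_i}$.

We claim that all $c_P(D)$ vanish. Let $P$ correspond to the cone spanned by $\ell_{i-1}$ and $\ell_i$, and put $\rho=r_i$. The point has type $\frac1{\rho^2}(1,q)$, where $\ZZ^2$ is generated by $\ell_{i-1}$, $\ell_i$ and $g=(\ell_{i-1}+q\ell_i)/\rho^2$. As $\langle w_i,g\rangle=(1+q)/\rho$ is an integer, $q=\alpha\rho-1$ for some integer~$\alpha$. Then $g=(w_i+\alpha\ell_i)/\rho$. Since $w_i$ is primitive, $\alpha$ is prime to $\rho$.

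The linear function with values $\rho t_{i-1}$ and $\rho t_i$ on $\ell_{i-1}$ and $\ell_i$ takes the integer value $(t_{i-1}-t_i)/\rho+\alpha t_i$ on~$g$. So $\rho D$ is Cartier at $P$, and therefore $\rho$ divides $j$.

Group the terms of $c_P(D)$ according to $\zeta=\varepsilon^\rho$. The numerator depends only on $\zeta$, and it vanishes for $\zeta=1$. For $\zeta\ne1$ put $\eta=\zeta^\alpha\ne1$. Then $\varepsilon^q=\eta/\varepsilon$ and
\[
\frac{1-\eta}{(1-\varepsilon)(1-\varepsilon^q)}=\frac1{1-\varepsilon}-\frac1{1-\varepsilon/\eta}.
\]
The map $\varepsilon\mapsto\varepsilon/\eta$ permutes the $\rho$-th roots of $\zeta$, so each group sums to zero. This proves the claim.

Now~\eqref{eq:rr} gives $\chi(\mathcal O_Y(D))>0$. By Serre duality, $D$ or $K_Y-D$ is linearly equivalent to an effective divisor. In the first case $D\cdot x\ge0$ for all nef $x$. In the second case $D\cdot x\le K\cdot x<0$ for all nonzero nef $x$, by~\eqref{eq:negative}.
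\end{proof}

Put
\[
\Eff(\eb)=\{D\in\NS(\GG)\mid D^2\ge K\cdot D\ \text{ and }\ D\cdot x\ge0\text{ for all }x\in\Nef(\eb)\}.
\]

\begin{proposition}\label{prop:invariant}
Equivalent bases have the same set $\Eff(\eb)$. For a standard basis with polarization $A$,
\begin{equation}\label{eq:eff}
\Eff(\eb)=\{D\in\NS(\GG)\mid D^2\ge K\cdot D,\ D\cdot A\ge0\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}, membership in $\Eff(\eb)$ can be tested on any single nonzero $x\in\Nef(\eb)$. For the first claim take $x$ from Lemma~\ref{lem:meet}. For the second take $x=A$.
\end{proof}

\subsection{Nef classes}

Now allow arbitrary positive multiplicities.

\begin{definition}
A class $x\in\NS(\GG)$ is {\sf $\eb$-nef} if $x\cdot D\ge0$ for all $D\in\Eff(\tilde e_\bullet)\subset\NS(\tG)$.
\end{definition}

For a standard basis this notion is explicit. Its splitting is standard with the same polarization. The lattice $\NS(\tG)$ is that of the blowup $X$ of $S$ in $\sum m_j^2$ points, and $m_jE_j$ is the sum of $m_j^2$ exceptional curves. By~\eqref{eq:eff}, the classes $D$ to be tested are those with $\chi(\mathcal O_X(D))>0$ and $D\cdot A\ge0$. They are effective, since $(K-D)\cdot A<0$. In particular, any class that is nef on $X$ is $\eb$-nef, and so is $A$.

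\begin{lemma}\label{lem:nef}
Let $x$ be $\eb$-nef and let $\eb'$ be equivalent to $\eb$. Then $x$ is $\eb'$-nef. Moreover, $x\cdot E\ge0$ for the class $E$ of every element of rank zero in $\eb'$. If $(a,b)$ are adjacent elements of rank one in $\eb'$ with $\chi(a,b)>0$, then $x\cdot(b-a)\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:split} and Proposition~\ref{prop:invariant}. By~\eqref{eq:split}, $E$ is a positive combination of classes $E_s$ of elements of rank zero in $\tilde e'_\bullet$. These satisfy $E_s^2=K\cdot E_s=-1$ and are orthogonal to $\Nef(\tilde e'_\bullet)$, so they lie in $\Eff(\tilde e'_\bullet)$. The elements $a$ and $b$ are unchanged by splitting. The class $D=b-a$ is nonnegative on $\Nef(\tilde e'_\bullet)$ and has $D^2-K\cdot D=2\chi(a,b)-2\ge0$. So it also lies in $\Eff(\tilde e'_\bullet)$.
\end{proof}

\section{Classification of orbits}\label{sec:classification}

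\subsection{Sarkisov program}

By Remark~\ref{rem:zero} and Proposition~\ref{prop:standard}, the following theorem classifies all bases when $b^+=1$.

\begin{theorem}\label{thm:main}
Let $\GG$ be a surface-like pseudolattice with $b^+=1$, and let $\eb$ and $\eb'$ be standard bases with positive multiplicities. They are equivalent if and only if $M(\eb)=M(\eb')$ and the polarization of $\eb'$ is $\eb$-nef.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemmas~\ref{lem:mult} and~\ref{lem:nef}. Conversely, assume that they hold, and let $x$ be the polarization of $\eb'$. Then $x^2=-K\cdot x\in\{8,9\}$, and $x$ is divisible by $2$ or by $3$. By Lemma~\ref{lem:twist}, it suffices to find a standard basis with polarization $x$ that is equivalent to $\eb$.

By a \emph{model} we mean a basis equivalent to $\eb$ which is either standard of plane type or fibred. Its \emph{degree} is
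\[
\mu=\tfrac13\,x\cdot H\qquad\text{or}\qquad\mu=\tfrac12\,x\cdot f,
\]
respectively. Let $\bG$ be the span of the elements $a_i$ of a model, and write
\[
x=\bar x-\sum\beta_jm_jE_j,\qquad \bar x\in\NS(\bG).
\]
By Lemma~\ref{lem:nef} we have $\beta_j\ge0$ and $\mu\ge0$. Since $x^2>0$ and $b^+=1$, the orthogonal of $x$ is negative definite, so $\mu>0$. In fact $\mu\ge1$. For a plane model this holds because $3\mu$ is an integer and $9\mu^2\ge x^2\ge8$. For a fibred model it holds because $x\cdot f$ is divisible by $2$ or $3$. As $6\mu\in\ZZ$, we can choose a model of minimal degree.

We claim that it can be chosen so that
\begin{equation}\label{eq:terminal}
\beta_j\le\mu\ \text{ for all }j,\qquad x\cdot(\bar x+\mu\overline K)\ge0,
\end{equation}
with equality in the second condition only if $\bar x+\mu\overline K=0$.

Suppose first that the model is of plane type. Then $\bar x+\mu\overline K=0$ and $9\mu^2-\sum m_j^2\beta_j^2=x^2>0$. If $\beta_j>\mu$, it follows that $m_j\le2$. Lemma~\ref{lem:links}(1) then gives a fibred model of degree
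\[
\tfrac12m_j(3\mu-m_j\beta_j)<\tfrac12m_j(3-m_j)\mu=\mu,
\]
which contradicts minimality.

Suppose now that the model is fibred. Lemma~\ref{lem:links}(2) preserves $\mu$ and replaces $\beta_j$ by $2\mu-\beta_j$. So we can arrange that all $\beta_j\le\mu$. The class $\bar x+\mu\overline K$ is orthogonal to $f$, and $\NS(\bG)$ has rank two. Hence $\bar x+\mu\overline K=\theta f$ for some $\theta\in\QQ$, and we must show that $\theta\ge0$. Assume that $\theta<0$, and replace the $a_i$ by an equivalent standard basis of~$\bG$. There are two cases.
\begin{itemize}
\item It is of plane type. Then $x\cdot H>0$ and $x\cdot f>0$, so $H$ and $f$ lie in the closure of the same component of the positive cone. Thus $f\cdot H>0$, and $x\cdot H=3\mu+\theta f\cdot H<3\mu$.
\item It is of quadric type. Then $f$ is one of $f_1,f_2$. The other one, $f'$, is the fibre class of a model, and $x\cdot f'=2\mu+\theta<2\mu$.
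\end{itemize}
Both cases contradict minimality. This proves the claim.

Using $K=\overline K+\sum m_jE_j$, we compute
\[
(1-\mu)x^2=x\cdot(x+\mu K)=x\cdot(\bar x+\mu\overline K)+\sum m_j^2\beta_j(\mu-\beta_j).
\]
The left side is nonpositive, and by~\eqref{eq:terminal} all terms on the right are nonnegative. Therefore $\mu=1$, $\bar x=-\overline K$, and all $\beta_j\in\{0,1\}$. After making the basis of $\bG$ standard, we obtain a standard basis of $\GG$, equivalent to $\eb$, in which
\[
x=A-\sum_{j\in J}m_jE_j
\]
for some set of indices $J$. Since $x^2\ge8$, either $J$ is empty or $x=3H-E_j$. The latter class is primitive, while $x$ is not. So $x=A$.
\end{proof}

The proof also gives a test for equivalence. Starting from $\eb$, apply the links that lower $\mu$. Either some $\beta_j<0$ or $\mu\le0$ occurs, and the bases are inequivalent, or the descent reaches the polarization of $\eb'$, and it remains to compare the subgroups~$M$.

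\subsection{Number of orbits}

Let $O_K$ be the group of isometries of $\NS(\GG)$ that fix~$K$. For $a\in\GG$ of rank one we have $\GG=\ZZ a\oplus N_a\oplus\ZZ\bp$, where $N_a=\{u\in\Ker r\mid\chi(u,a)=0\}$ is a copy of $\NS(\GG)$. In this decomposition, $\chi$ is determined by $\chi(a,a)$, the intersection form and $K$. So for any $g\in O_K$ and any exceptional elements $a,a'$ of rank one, there is an isometry of $\GG$ that induces $g$ and takes $a$ to $a'$. This observation is due to Krah~\cite{Kr1}.

Let $X_k$ be the blowup of $\PP^2$ in $k$ general points. For $k\ge3$, its Weyl group $W\subset O_K$ is generated by the reflections in the roots $E_j-E_{j+1}$ and $H-E_1-E_2-E_3$.

\begin{theorem}[cf.~{\cite[Theorem~1.2]{Kr1}}]\label{thm:count}
Let $\GG$ be a geometric surface-like pseudolattice of rank $n$ with an exceptional basis.
\begin{enumerate}
\item If $\delta(\GG)=0$ and $n\ge6$, then $\NS(\GG)\cong\NS(X_{n-3})$ and the equivalence classes of exceptional bases are in bijection with $O_K/W$.
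\item If $\delta(\GG)=0$, there is one class for $n\le12$, there are two for $n=13$, and there are infinitely many for $n\ge14$.
\item If $\delta(\GG)\ne0$, there is more than one class.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $k=n-3$. By Theorem~\ref{thm:rank-one} every basis has all multiplicities one, so $M=\GG$. By Corollary~\ref{cor:isometry} every class contains a standard basis of plane type. Fix one such basis $\eb$. For $g\in O_K$ there is a standard basis with classes $gH$ and $gE_j$, and by Lemma~\ref{lem:twist} its equivalence class depends only on~$g$. Every class arises in this way. Isometries commute with mutations, so $O_K$ acts transitively on the set of classes. By Theorem~\ref{thm:main}, the stabilizer of the class of $\eb$ is
\[
\Gamma=\{g\in O_K\mid gH\text{ is $\eb$-nef}\}.
\]
The classes $H$ and $2H-E_1-E_2-E_3$ are nef on $X_k$, so $W\subset\Gamma$.

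For the opposite inclusion we use Noether's inequality. Take $g\in\Gamma$ and write $gH=uH-\sum b_jE_j$. Then $u>0$ and $b_j\ge0$ by Lemma~\ref{lem:nef}. Choose $g$ in the coset $Wg$ with $u$ minimal and $b_1\ge b_2\ge\cdots$. By minimality, $u\ge b_1+b_2+b_3$. Since $\sum b_j^2=u^2-1$ and $\sum b_j=3u-3$, we get
\begin{align*}
u^2-1&\le b_1(b_1-b_3)+b_2(b_2-b_3)+b_3(3u-3)\\
&\le u(b_1+b_2+b_3)-3b_3\le u^2-3b_3 .
\end{align*}
So $b_3=0$ and $3u-3=b_1+b_2\le u$. Thus $u=1$, $gH=H$, and $g$ permutes the $E_j$. This shows that $\Gamma=W$.

(2) By Corollary~\ref{cor:isometry}, $\GG$ is the numerical Grothendieck group of $X_{n-3}$ or of $\PP^1\times\PP^1$. The case $n\le12$ is Krah's theorem. For $k=10$ the index of $W$ in $O_K$ is two; see~\cite{Kr1}.

For $k\ge11$ the index is classically known to be infinite, for the following reason. The lattice $K^\perp$ is hyperbolic and $O_K$ has finite index in its orthogonal group. So $O_K$ acts on the corresponding hyperbolic space with finite covolume. The simple roots form a basis of $K^\perp$, and the chamber of $W$ is a simplicial cone. One of its edges is orthogonal to the hyperbolic sublattice spanned by the roots of $X_{10}$, and so has negative square. Hence the chamber has infinite volume.

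(3) Take a standard basis. By Lemma~\ref{lem:mult} and Theorem~\ref{thm:rank-one}, some $m_j$ is odd and at least $3$. The element $a=a_0+e_j+\frac12(m_j-1)\bp$ is exceptional of rank one and does not lie in $M(\eb)$. An isometry taking $a_0$ to $a$ produces a basis $\eb'$ with $a\in M(\eb')$. By Lemma~\ref{lem:mult} it is not equivalent to $\eb$.
\end{proof}

\begin{example}
The numerical Grothendieck group of a complex surface with $p_g=q=0$ is geometric and has zero defect~\cite[Lemmas~4.5 and~5.4]{K}. So if it has an exceptional basis, the number of orbits is one for Picard rank at most $10$, two for Picard rank $11$, and infinite for larger Picard rank.

On $X_{10}$, Krah's non-full exceptional collection~\cite{Kr2} is obtained from a standard full collection by the involution $\iota(D)=-D-2(D\cdot K)K$. Since $\iota(H)\cdot H=-19<0$, it represents the second orbit. Thus it cannot be mutated into the standard collection even in the Grothendieck group.
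\end{example}

\end{document}
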